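# Cohesive phase-field fracture in linearized elasticity: the Γ-limit in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Γ-limit of the cohesive phase-field energies of Alessi, Colasanto and Focardi when the elastic energy depends on the symmetrized gradient. The result holds in every dimension, for every positive definite elasticity tensor and every finite strength, without a priori bounds on the displacement. The limit is defined on $GBD$ and has bulk, Cantor and cohesive surface parts. For isotropic materials with nonnegative Poisson ratio, we show that the one-dimensional cohesive law is exact in pure sliding. In pure opening it can fail by an arbitrarily large factor, and we determine the true order of magnitude.

## 1. Introduction and results

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and write $e(u)=(\nabla u+\nabla u^T)/2$. Let $N$ be a convex, positively one-homogeneous function on symmetric matrices, positive away from $0$. The main example is $N(\xi)^2=\mathbb C\xi:\xi$. For $(u,v)\in H^1(\Omega;\mathbb R^n\times[0,1])$ set
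$$
F_\varepsilon(u,v)=\int_\Omega\Big(\varphi(\varepsilon f(v)^2)\,N(e(u))^2+\frac{\omega(1-v)}{4\varepsilon}+\varepsilon|\nabla v|^2\Big)dx ,
$$
and set $F_\varepsilon=\infty$ otherwise. We assume:

- **(H1)** $f:[0,1)\to[0,\infty)$ is continuous, vanishes exactly at $0$, and is nondecreasing near $0$ and near $1$.
- **(H2)** $\omega:[0,1]\to[0,\infty)$ is continuous, vanishes exactly at $0$, and $f(t)\,\omega(1-t)^{1/2}\to\varsigma\in(0,\infty)$ as $t\to1$.
- **(H3)** $\varphi:[0,\infty)\to[0,\infty)$ is continuous, bounded and nondecreasing, with $\varphi(0)=0$ and $\varphi'(0^+)=1$.

We put $f(1)=\infty$, $\varphi(\infty)=\sup\varphi$ and $0\cdot\infty=0$. Any slope $\varphi'(0^+)\in(0,\infty)$ reduces to $1$ by rescaling $f$.

### Previous results

Conti, Focardi and Iurlano proved Γ-convergence for $\varphi(t)=t\wedge1$ and $\omega(t)=t^2$, first for scalar $u$ [9], then for vector fields with energies controlling the full gradient [10]. Alessi, Colasanto and Focardi [1, Theorem 1.1] treated general $\varphi,f,\omega$, including Wu's model [18], in dimension one. Colasanto [8] extended their finite-strength theorem to all dimensions, again for energies controlling the full gradient.

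The linearized case is explicitly left open in [8]. Both bounds there rely on truncating $u$, and the strain of a truncation is not controlled by $e(u)$. The linearized results [14, 7] concern a different model, whose surface energy has an activation threshold and whose limit has no Cantor part.

We settle the linearized case for finite strength. As in [8], we require $f$ to be monotone near $0$, which [1] does not. Also as in [8], we do not treat $\varsigma=\infty$; for that regime see [1, 11].

### The limit functional

Define
$$
h(\xi)=\inf_{\tau>0}\Big\{\varphi(1/\tau)N(\xi)^2+\frac{\varsigma^2\tau}4\Big\},\qquad
H(\xi)=\inf_{\phi\in C_c^\infty((0,1)^n;\mathbb R^n)}\int_{(0,1)^n}h(\xi+e(\phi))\,dx .
$$
For Wu's choice $\varphi(t)=t/(1+t)$, $H=h$ is the Hencky density: it equals $N^2$ where $N\le\varsigma/2$, and $\varsigma N-\varsigma^2/4$ elsewhere.

For the surface term, let
$$
G_\eta(u,v;A)=\int_A\Big(\eta f(v)^2N(e(u))^2+\frac{\omega(1-v)}{4\eta}+\eta|\nabla v|^2\Big)dx .
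$$
Put $\alpha(t)=1\wedge(\frac{1+t}2)^+$ and $\beta(t)=1\wedge(|t|-1)^+$. Given $z\in\mathbb R^n$ and a unit vector $\nu$, let $\bar u(x)=z\,\alpha(x\cdot\nu)$ and $\bar v(x)=\beta(x\cdot\nu)$. Note that $e(\bar u)=0$ wherever $\bar v>0$.

A *competitor* for $(z,\nu)$ consists of a cube $Q$ of side $T\ge4$, centred at $0$ with a face normal to $\nu$, and a pair $(u,v)\in H^1_{\rm loc}(\mathbb R^n;\mathbb R^n\times[0,1])$ equal to $(\bar u,\bar v)$ outside $Q$. Set
$$
g(z,\nu)=\inf_{\text{competitors}}T^{1-n}G_1(u,v;Q).
$$

Let $GBD(\Omega)$ be Dal Maso's space [12], and let $E^cu$ be the Cantor part of the strain constructed by Dal Maso and Donati [13]. For $u\in GBD(\Omega)$ set
$$
F(u)=\int_\Omega H(e(u))\,dx+\varsigma\int_\Omega N\Big(\frac{dE^cu}{d|E^cu|}\Big)d|E^cu|+\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}.
$$
For all other measurable $u$ set $F(u)=\infty$.

**Theorem 1.** *Assume (H1)–(H3) and let $\varepsilon_k\to0$.*

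*(i) If $\sup_kF_{\varepsilon_k}(u_k,v_k)<\infty$, then $v_k\to1$ in $L^1$. If in addition $(u_k)$ is bounded in measure, for example bounded in $L^1$, then a subsequence converges in measure to some $u\in GBD(\Omega)$.*

*(ii) If $u_k\to u$ in measure, then $\liminf_kF_{\varepsilon_k}(u_k,v_k)\ge F(u)$.*

*(iii) For every $u\in GBD(\Omega)$ there are $(u_k,v_k)\to(u,1)$ in measure with $\limsup_kF_{\varepsilon_k}(u_k,v_k)\le F(u)$. If $u\in L^1$, the convergence can be taken in $L^1$.*

Thus $F_\varepsilon$ Γ-converges, both in $L^1$ and in measure, to the functional equal to $F(u)$ if $v=1$ and to $\infty$ otherwise.

We next compare $g$ with the one-dimensional law of [1],
$$
g_0(s)=\inf\int_0^T\Big(f(v)^2|u'|^2+\tfrac14\omega(1-v)+|v'|^2\Big)dt .
$$
The infimum is over $T>0$ and $H^1$ pairs with $u(0)=0$, $u(T)=s$, $0\le v\le1$ and $v(0)=v(T)=1$. Put $G_c=2\int_0^1\sqrt\omega$. By [1, Proposition 2.5], $g_0$ is nondecreasing, $g_0(s)\le\varsigma s\wedge G_c$, $g_0'(0^+)=\varsigma$ and $g_0(\infty)=G_c$. We write $z\odot\nu=(z\otimes\nu+\nu\otimes z)/2$.

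**Theorem 2.** *(a) The function $g$ is continuous and $g(z,\nu)\le g_0(N(z\odot\nu))$. For $z\ne0$,*
$$
\lim_{s\downarrow0}\frac{g(sz,\nu)}s=\varsigma N(z\odot\nu),\qquad\lim_{s\to\infty}g(sz,\nu)=G_c .
$$

*In (b) and (c), let $N(\xi)^2=|\xi|^2+\Lambda(\operatorname{tr}\xi)^2$ with $\Lambda\ge0$.*

*(b) Equality $g(z,\nu)=g_0(N(z\odot\nu))$ holds if $z\perp\nu$. It also holds if $\Lambda=0$ and $z\parallel\nu$.*

*(c) There are $c,C>0$, independent of $\Lambda$ and $s$, such that for $0<s<1/4$*
$$
c\,s\min\Big\{\sqrt{1+\Lambda},\,\log\frac1s\Big\}\le g(s\nu,\nu)\le C\,s\min\Big\{\sqrt{1+\Lambda},\,\log\frac1s\Big\}.
$$

At the opening $s=(1+\Lambda)^{-1/2}$, the one-dimensional law predicts the fixed energy $g_0(1)>0$. By (c), the true energy has order $\Lambda^{-1/2}\log\Lambda$ for large $\Lambda$; the saving comes from arrays of cavities. So a model calibrated to a cohesive law in one dimension need not reproduce that law in a nearly incompressible body.

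Two tools replace truncation. Section 3 fills in a badly damaged set at an arbitrarily small cost in $L^1$ strain, and shows that a $GBD$ function agrees with a $BD$ function outside a set of small Hausdorff content. Section 4 changes boundary values under mere convergence in measure, by inserting a Riesz potential into the phase field.

## 2. Preliminaries

The hypotheses give
$$
f(s)\le Cf(t)\quad(s\le t),\qquad f(t)^2\omega(1-t)\le C,\qquad\varphi(t)\le Ct. \tag{1}
$$

Write $h=h_0\circ N$. Then $h_0(t)\le Ct$, and $h_0(s)\le h_0(t)\le(t/s)^2h_0(s)$ for $0<s<t$. Hence $h$ and $H$ are Lipschitz, and $0\le H\le h\le CN$. Also $h_0(t)/t\to\varsigma$ as $t\to\infty$ [1, Proposition 2.1]. With Jensen's inequality this gives, for $0<\gamma<\varsigma$,
$$
(\varsigma-\gamma)N-C_\gamma\le H\le h\le(\varsigma+\gamma)N+C_\gamma . \tag{2}
$$
As usual, $H$ is unchanged if one uses $H^1_0$ test functions on a ball and takes averages.

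**The space $GBD$.** For a unit vector $\xi$ and $y\in\xi^\perp$, write $u^\xi_y(t)=u(y+t\xi)\cdot\xi$ and $B^\xi_y=\{t:y+t\xi\in B\}$. Let $J^1$ denote the set of jump points of amplitude at least $1$. A measurable $u$ belongs to $GBD(\Omega)$ if there is a finite measure $\lambda_u$ such that, for every $\xi$, almost every slice is in $BV_{\rm loc}$ and
$$
\int_{\xi^\perp}\Big(|Du^\xi_y|(B^\xi_y\setminus J^1_{u^\xi_y})+\#(B^\xi_y\cap J^1_{u^\xi_y})\Big)dy\le\lambda_u(B)\qquad\text{for Borel }B\subset\Omega .
$$
We use the following facts from [12, 13].

- $GBD$ is a vector space containing $BD$. Each $u$ in it has an approximate symmetric gradient $e(u)\in L^1$ and a countably rectifiable jump set. Moreover $\mathcal H^{n-1}(J^1_u)<\infty$, and $J^1_{u^\xi_y}\subset(J^1_u)^\xi_y$ for almost every $y$.
- $E^cu$ is a finite measure, singular with respect to $\mathcal L^n$, which vanishes on sets that are σ-finite for $\mathcal H^{n-1}$. It is characterized by $E^cu(B)\xi\cdot\xi=\int_{\xi^\perp}D^cu^\xi_y(B^\xi_y)\,dy$.
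- If $(u_k)$ is bounded in measure and $\sup_k\lambda_{u_k}(\Omega)<\infty$, a subsequence converges almost everywhere to an element of $GBD(\Omega)$ [12, Section 11].

**The space $BD$.** We use the standard structure, extension, compactness and Sobolev–Korn theorems [2, 17]. An affine map $a$ is called *rigid* if $e(a)=0$. For an affine map $a$, a ball $B$, and $A\subset B$ with $|A|\ge|B|/2$,
$$
\sup_B|a|\le C|B|^{-1}\int_A|a|. \tag{3}
$$
Combining (3), the Sobolev–Korn inequality $\inf_{a\text{ rigid}}\|y-a\|_{L^{n/(n-1)}(B)}\le C|Ey|(B)$ and Hölder's inequality gives the following. If $y\in BD(B)$ and $|y|\le b$ outside a set $A$ with $|A|\le|B|/2$, then
$$
\int_B|y|\le Cb|B|+C|A|^{1/n}|Ey|(B). \tag{4}
$$

**Hausdorff content.** Let $\kappa(V)=\inf\{\sum r_i^{n-1}:V\subset\bigcup B_{r_i}(x_i)\}$. Then $\kappa(B_r)=r^{n-1}$, $\kappa\le C\mathcal H^{n-1}$ and $|V|\le C\kappa(V)^{n/(n-1)}$. The boxing inequality [16] and the coarea formula give
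$$
\kappa(\{\psi\ge1\})\le C\int|\nabla\psi|\qquad\text{for compactly supported Lipschitz }\psi. \tag{5}
$$

**Lemma 3.** *The function $g$ is bounded and upper semicontinuous, and $g(-z,-\nu)=g(z,\nu)$.*

*Proof.* Testing with $(\bar u,\bar v)$ gives boundedness. Symmetry follows from $\alpha(-t)=1-\alpha(t)$.

Take a competitor $(u,v)$ of finite energy and put $v_\tau=v\wedge(1-\tau+\tau\bar v)$. Then $(u,v_\tau)$ is a competitor. Its energy tends to that of $(u,v)$ as $\tau\downarrow0$, by (1) and dominated convergence.

For fixed $\tau$, $f(v_\tau)$ is bounded on $\{|x\cdot\nu|<1\}$. Hence the competitor $(u+(z'-z)\alpha(x\cdot\nu),v_\tau)$ for $(z',\nu)$ has energy continuous in $z'$. Finally, for a rotation $R$, the change $(u,v)\mapsto(Ru(R^Tx),v(R^Tx))$ turns it into a competitor for $(Rz',R\nu)$ and multiplies the energy by at most $1+C|R-I|$. ∎

## 3. Filling in sets of small content

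Constants in this section depend only on $n$. Let $u:\mathbb R^n\to\mathbb R^n$ be Borel and let $V$ be open. We say that a finite measure $\sigma$ *controls $u$ off $V$* if, for every ball $B$ of radius $r$,
$$
\iint_{\{(x,y)\in B\times B\,:\,[x,y]\cap V=\emptyset\}}|(u(x)-u(y))\cdot(x-y)|\,dx\,dy\le r^{n+2}\sigma(B).
$$
Fixing $y-x$ and integrating along lines in that direction gives two examples:

- if $u$ is Lipschitz with compact support, we can take $\sigma=C|e(u)|\mathbf 1_{V^c}\mathcal L^n$;
- if $u\in GBD$ has compact support and $V\supset J^1_u$, we can take $\sigma=C\lambda_u$.

**Lemma 4.** *There is $C_0\ge2$ such that every open $V$ with $\kappa(V)<\infty$ lies in an open set $V^+$ with $\kappa(V^+)\le C_0\kappa(V)$ and the following property. If $\sigma$ controls $u$ off $V$, there is $w\in BD_{\rm loc}(\mathbb R^n)$ with $w=u$ almost everywhere outside $V^+$ and*
$$
|Ew|(A\cap V^+)\le C\,\sigma\big(V^+\cap\{\operatorname{dist}(\cdot,A)\le\kappa(V^+)^{1/(n-1)}\}\big) \tag{6}
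$$
*for every open $A$. If $\sigma\le L\mathcal L^n$, then $|Ew|\le CL\mathcal L^n$.*

Step 1 below adapts the simplex argument of [5]. Related fillings for strains in $L^p$, $p>1$, appear in [6, 4].

*Proof.* **Step 1: one ball.** Suppose that $B$ has radius $r$ and $\kappa(V\cap B)\le\theta r^{n-1}$, with $\theta$ small. We claim that there are a rigid map $a$ and a set $Y\subset B$ with
$$
|B\setminus Y|\le C\theta|B|,\qquad\int_Y|u-a|\le Cr\sigma(B). \tag{7}
$$

Scale so that $B=B_1(0)$. Call $(x,y)\in B\times B$ *blocked* if $[x,y]$ meets $V$. A ball of radius $\rho\le1$ blocks a set of pairs of measure at most $C\rho^{n-1}$, so the blocked pairs have measure at most $C\theta$. Let $D(x,y)=|(u(x)-u(y))\cdot(x-y)|$ for unblocked pairs, and $D=0$ otherwise.

Choose $x_0,\dots,x_n$ independently and uniformly in small fixed balls around the vertices of a regular simplex inside $B$. Let $Y$ be the set of $y\in B$ such that no $(x_i,y)$ is blocked. By Markov's inequality there is a choice for which no $(x_i,x_j)$ is blocked, $|B\setminus Y|\le C\theta$, and
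$$
\sum_{i,j}D(x_i,x_j)+\sum_i\int_BD(x_i,y)\,dy\le C\sigma(B).
$$

Let $\ell$ be the affine interpolant of $u$ at the points $x_i$. By polarization, $|e(\ell)|\le C\sigma(B)$. So the rigid map $a(x)=\ell(x)-e(\ell)x$ satisfies $|u(x_i)-a(x_i)|\le C\sigma(B)$. For $y\in Y$ we obtain
$$
|(u-a)(y)\cdot(y-x_i)|\le D(x_i,y)+C\sigma(B)\qquad(i=0,\dots,n).
$$
Subtracting bounds the components of $(u-a)(y)$ along the basis $x_i-x_0$. Integration over $Y$ proves (7).

**Step 2: the set $V^+$.** Fix a small $\theta=\theta(n)<1$. Call an open ball $B$ of radius $r$ *heavy* if $\kappa(V\cap B)>\theta r^{n-1}$. Let $V^+$ be the union of all heavy balls. It contains $V$.

Cover $V$ by balls $B_{r_i}(x_i)$ with $\sum r_i^{n-1}\le2\kappa(V)$, and let $p$ be the measure with mass $r_i^{n-1}$ at $x_i$. If a heavy ball $B$ meets a covering ball with $r_i\ge r$, then $B\subset B_{3r_i}(x_i)$. Otherwise $\theta r^{n-1}<p(2B)$. Vitali's covering lemma, applied to the balls $2B$ of the second kind, gives $\kappa(V^+)\le C_0\kappa(V)$.

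**Step 3: interpolation.** Let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus V^+)$, so that $d\le\kappa(V^+)^{1/(n-1)}$. For $\delta>0$ put $\rho=\max(d,\delta)/100$. Take a maximal disjoint family of balls $B_{\rho(y_j)/10}(y_j)$, and set $\rho_j=\rho(y_j)$ and $B_j=B_{\rho_j}(y_j)$.

Since $\rho$ is $\frac1{100}$-Lipschitz, the balls $\frac12B_j$ cover $\mathbb R^n$ and the balls $8B_j$ have bounded overlap. If $B_i$ meets $B_j$, then $B_i\subset4B_j\subset8B_i$. Choose a partition of unity $\phi_j\in C_c^\infty(B_j)$ with $|\nabla\phi_j|\le C/\rho_j$.

The ball $200B_j$ is not contained in $V^+$, so it is not heavy. Thus Step 1 applies to $4B_j$, with $50^{n-1}\theta$ in place of $\theta$, and yields $a_j$ and $Y_j$. If $B_i$ meets $B_j$, then $Y_i\cap Y_j$ fills at least half of $B_i$, because $\theta$ is small. By (3) and (7),
$$
\sup_{B_i}|a_i-a_j|\le C\rho_i^{1-n}\sigma(8B_i).
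$$
Set $w_\delta=\sum_j\phi_ja_j$. On $B_i$ we have $e(w_\delta)=\sum_j(a_j-a_i)\odot\nabla\phi_j$, so
$$
|e(w_\delta)|\le C\rho_i^{-n}\sigma(8B_i)\quad\text{on }B_i. \tag{8}
$$
In particular $\int|e(w_\delta)|\le C\sigma(\mathbb R^n)$.

**Step 4: the limit $\delta\to0$.** Almost every $x\notin V^+$ is a point of approximate continuity of $u$ at which $\sigma(B_r(x))=O(r^n)$. Any $B_j$ containing such an $x$ has radius $\delta/100$. Then (3) and (7) give $\sup_{B_j}|a_j-u(x)|\to0$. Hence $w_\delta\to u$ almost everywhere outside $V^+$.

By compactness in $BD$, on each large ball a subsequence of $w_\delta$ converges in $L^1$ and almost everywhere after subtracting rigid maps. These rigid maps converge on a set of positive measure, and so they converge. Therefore a subsequence of $w_\delta$ converges in $L^1_{\rm loc}$ to some $w\in BD_{\rm loc}$, which equals $u$ outside $V^+$.

Let $A'\Subset A\cap V^+$ be open. For small $\delta$, every $B_i$ meeting $A'$ has $\rho_i=d(y_i)/100$. So $8B_i$ lies in the set on the right of (6). Summing (8) and using lower semicontinuity proves (6). The last assertion also follows from (8). ∎

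Iteration turns the constant in (6) into a small one.

**Lemma 5.** *Let $0<r'<r$ and $M\in\mathbb N$. Let $u$ be Lipschitz on $B_r$, and let $V\subset B_r$ be open with $C_0^M\kappa(V)\le(r-r')^{n-1}$. Then there are $y\in H^1(B_{r'})$ and $U\supset V$ such that $\kappa(U)\le C_0^M\kappa(V)$, $y=u$ and $e(y)=e(u)$ almost everywhere in $B_{r'}\setminus U$, and*
$$
\int_{B_{r'}\cap U}|e(y)|\le\frac CM\int_{B_r\setminus V}|e(u)| .
$$

*Proof.* Extend $u$ to a compactly supported Lipschitz map. Put $V_0=V$ and $V_{j+1}=V_j^+$. For some $j<M$, the set $B_r\cap V_{j+1}\setminus V_j$ carries at most the fraction $1/M$ of $\int_{B_r\setminus V}|e(u)|$. Apply Lemma 4 to $V_j$, with $\sigma=C|e(u)|\mathbf 1_{V_j^c}\mathcal L^n$ and $A=B_{r'}$, and take $U=V_{j+1}$.

The resulting $y$ has bounded strain, so it lies in $H^1_{\rm loc}$ by Korn's inequality. Hence $e(y)=e(u)$ almost everywhere on $\{y=u\}$. ∎

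**Removing most of a jump.** We use the following construction twice. Let $u\in GBD$, let $S\subset J_u$ be Borel with $\mathcal H^{n-1}(S)<\infty$, and let $0<\eta<1$. By rectifiability there are finitely many disjoint compact sets $K_i\subset S$, vectors $z_i$, and $C^1$ epigraphs $D_i$ in rotated coordinates, such that $K_i\subset\partial D_i$ and
$$
\mathcal H^{n-1}\Big(S\setminus\bigcup K_i\Big)<\eta,\qquad|[u]-z_i|<\eta\ \text{ on }K_i .
$$
Here $\nu_u$ is the inner normal of $D_i$ on $K_i$. Choose $\phi_i\in C_c^\infty(\mathbb R^n;[0,1])$ with disjoint supports, equal to $1$ near $K_i$, and such that
$$
\sum_i(1+|z_i|)\,\mathcal H^{n-1}(\partial D_i\cap\operatorname{spt}\phi_i\setminus K_i)<\eta .
$$
Define
$$
\Theta=\sum_iz_i\phi_i\mathbf 1_{D_i}. \tag{9}
$$

**Proposition 6.** *Let $u\in GBD(\Omega)$ and $\delta>0$. There are $w\in BD(\mathbb R^n)$ with $|Ew|(\partial\Omega)=0$, and a set $U=\bigcup B_{r_i}(x_i)$ with $\sum r_i^{n-1}<\delta$, such that $\{u\ne w\}$ has density zero at every point of $\Omega\setminus U$, and $E^cu=E^cw$ on $\Omega\setminus U$.*

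In particular, $u$ and $w$ have the same approximate strain and the same jumps in $\Omega\setminus U$.

*Proof.* Extend $u$ by zero. By slicing, the extension is in $GBD$, with $\lambda_u$ increased by the surface measure of $\partial\Omega$. Take $\Theta$ from (9) with $S=J_u^1$. Then $\mathcal H^{n-1}(J^1_{u-\Theta})\le2\eta$, so $J^1_{u-\Theta}$ lies in an open set $V$ with $\kappa(V)\le C\eta$.

Apply Lemma 4 to $u-\Theta$ and add $\Theta$ back. This gives $w\in BD_{\rm loc}$ equal to $u$ almost everywhere outside a set $U_0=\bigcup B_{r_i}(x_i)$ with $\sum r_i^{n-1}\le C\eta$. By the extension theorem we may redefine $w$ outside $\Omega$ so that $w\in BD(\mathbb R^n)$ and $|Ew|(\partial\Omega)=0$.

By the Borel–Cantelli lemma, almost every line in a given direction meets only finitely many of the balls. On such a line the slices of $u$ and $w$ agree in $\Omega$ outside finitely many intervals. Hence $E^cu=E^cw$ on $\Omega\setminus U_0$.

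Let $p$ have mass $r_i^{n-1}$ at $x_i$. If $x\notin\bigcup B_{2r_i}(x_i)$, then every $B_{r_i}(x_i)$ meeting $B_r(x)$ has $r_i\le r$. Therefore
$$
|U_0\cap B_r(x)|\le Cr\,p(B_{2r}(x)).
$$
Since $p$ is concentrated on a countable set, the right side is $o(r^n)$ for $\mathcal H^{n-1}$-almost every $x$ [3, Theorem 2.56]. Let $U$ consist of the doubled balls together with a sufficiently small cover of the exceptional null set, and take $\eta$ small. ∎

## 4. Changing boundary values

**Proposition 7.** *Let $Q$ be a unit cube centred at $0$ with a face normal to $\nu$. Let $\eta_k\to0$, and let $(u_k,v_k):Q\to\mathbb R^n\times[0,1]$ be Lipschitz, with $u_k\to z\mathbf 1_{\{x\cdot\nu>0\}}$ in measure. Then*
$$
\liminf_kG_{\eta_k}(u_k,v_k;Q)\ge g(z,\nu).
$$

*Proof.* We may assume that the energies are bounded, and we drop the index $k$. Write $\bar u_\eta=\bar u(\cdot/\eta)$, $\bar v_\eta=\bar v(\cdot/\eta)$ and $w=u-\bar u_\eta$.

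**Step 1: a good layer.** Let $q$ be the integrand of $G_\eta(u,v;Q)$ plus
$$
\eta^{-1}\big(\mathbf 1_{\{|x\cdot\nu|<2\eta\}}+(|w|\wedge1)^2+(1-v)^2\big).
$$
Since $w\to0$ and $v\to1$ in measure, $\eta\int_Qq\to0$.

Fix $\rho\in(0,1/2)$. The set $Q\setminus(1-\rho)Q$ contains at least $c\rho/\eta$ disjoint cubical shells of thickness $20\eta$. So we can choose $Q'=tQ$, with $t=t_k\in(1-\rho,1)$, such that
$$
S:=\{d<5\eta\}\Subset Q,\qquad\int_Sq\to0,\qquad\text{where }d=\operatorname{dist}(\cdot,\partial Q').
$$
Note that $|S|\le C\eta$.

**Step 2: a majorant for $w$.** Put $\psi=1\wedge2(1-v\wedge\bar v_\eta)$ and
$$
\Phi=\mathbf 1_{\{d<2\eta\}}\Big(|e(w)|\mathbf 1_{\{\psi<1\}}+|\nabla\psi|+\frac{\psi+|w|\wedge1}{\eta}\Big).
$$
On $\{\psi<1\}$ we have $e(w)=e(u)$ and $f(v)\ge c$. Hence $\eta\Phi^2\le Cq$.

Let $d(x)<\eta$. For almost every $y\in B_\eta(x)$,
$$
\Big|w(x)\cdot\frac{y-x}{|y-x|}\Big|\wedge1\le\eta\Phi(y)+\int_{[x,y]}\Phi\,d\mathcal H^1 .
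$$
Indeed, if $\psi<1$ on the whole segment, this follows by integrating $e(w)$ along it. Otherwise $1\le\psi(y)+\int_{[x,y]}|\nabla\psi|$. Averaging over $y$ gives
$$
|w(x)|\wedge1\le C_1\int_{B_\eta(x)}\frac{\Phi(y)}{|x-y|^{n-1}}\,dy .
$$

Fix $\chi_0\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. Set $K_\eta(x)=|x|^{1-n}\chi_0(x/\eta)$ and $\zeta=C_1K_\eta*\Phi$. The Fourier transform of $K_1$ is a multiple of $|\xi|^{-1}*\widehat\chi_0$, so $|\widehat K_\eta(\xi)|\le C\eta/(1+\eta|\xi|)$. By Plancherel's theorem $\zeta\in H^1$. It is supported in $\{d\le4\eta\}$ and satisfies
$$
|w|\wedge1\le\zeta\ \text{ on }\{d<\eta\},\qquad\int\Big(\frac{\zeta^2}\eta+\eta|\nabla\zeta|^2\Big)\le C\eta\int\Phi^2\to0. \tag{10}
$$

**Step 3: gluing.** Define
$$
\chi=\Big(1-\frac{\operatorname{dist}(\cdot,Q')}\eta\Big)^+,\quad
\chi_1=1\wedge\Big(2-\frac{\operatorname{dist}(\cdot,Q')}\eta\Big)^+,\quad
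\chi_2=\Big(1-\frac{\operatorname{dist}(\cdot,\mathbb R^n\setminus Q')}\eta\Big)^+ .
$$
Let $\tau=\tau_k\to0$ so slowly that $f(1-\tau)^2\int_Sq\to0$. Set
$$
\tilde u=\bar u_\eta+\chi w,\qquad
1-\tilde v=\max\big\{\chi_1(1-v),\ \chi_2(1-\bar v_\eta),\ \zeta\wedge1,\ \tau\chi_1\chi_2\big\}.
$$
This pair equals $(u,v)$ in $Q'\setminus S$, and it equals $(\bar u_\eta,\bar v_\eta)$ outside $Q'\cup S$.

By (10) and the choice of $S$,
$$
\int_S\Big(\eta|\nabla\tilde v|^2+\frac{(1-\tilde v)^2}\eta\Big)\le C\int_Sq+C\tau^2\to0 .
$$
For every $\gamma>0$ we have $\omega(s)\le\gamma+C_\gamma s^2$. Since $|S|\le C\eta$, it follows that $\eta^{-1}\int_S\omega(1-\tilde v)\to0$.

It remains to bound the elastic term in $S$. In $S\cap Q'$ we have $\tilde u=u$ and $\tilde v\le v$, so by (1) the elastic density is at most $Cq$. In $S\setminus Q'$ only points with $\tilde v>0$ contribute. At these points $\bar v_\eta>0$, so
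$$
e(\tilde u)=\chi\,e(u)+w\odot\nabla\chi .
$$
This vanishes almost everywhere on $\{d\ge\eta\}$. Where $d<\eta$ and $\tilde v>0$, we have $\tilde v\le v\wedge(1-\tau)$ and $\zeta<1$, and hence $|w|<1$ by (10). The elastic density there is therefore at most $C(1+f(1-\tau)^2)q$.

We conclude that $G_\eta(\tilde u,\tilde v;S)\to0$. Also $G_\eta(\bar u_\eta,\bar v_\eta;Q\setminus Q')\le C\rho$. After dilation by $1/\eta$, the pair $(\tilde u,\tilde v)$ is a competitor. Thus
$$
g(z,\nu)\le G_\eta(\tilde u,\tilde v;Q)\le G_\eta(u,v;Q)+C\rho+o(1).
$$
Let $k\to\infty$ and then $\rho\to0$. ∎

## 5. Compactness and the lower bound

Let $F_{\varepsilon_k}(u_k,v_k)$ be bounded. For fixed $\varepsilon$, the functional is continuous on $H^1(\Omega;\mathbb R^n\times[0,1])$, so we may assume that $u_k$ and $v_k$ are smooth up to the boundary. The potential term forces $v_k\to1$ in $L^1$.

Let $\mu_k$ be the energy density of $(u_k,v_k)$, also regarded as a measure. Put $\Psi(t)=\int_t^1\sqrt{\omega(1-s)}\,ds$. Then
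$$
|\nabla\Psi(v_k)|\le\mu_k. \tag{11}
$$
Suppose that $s\le1$ and $f(t)^2\omega(1-t)\ge s\varsigma^2$ on $[t_0,1)$. Taking $\tau=1/(\varepsilon_kf(v_k)^2)$ in the definition of $h$ gives
$$
s\,h(e(u_k))\le\mu_k\quad\text{on }\{v_k\ge t_0\}. \tag{12}
$$

**Proof of Theorem 1(i).** By (11) and the coarea formula, there are $t_k\in(1/4,1/2)$ such that the sets $\{v_k>t_k\}$ have bounded perimeter in $\Omega$. By (2), and by (12) with $t_0=1/4$ and small $s$, the integrals of $|e(u_k)|$ over these sets are bounded. So the compactness theorem in $GBD$ applies to $u_k\mathbf 1_{\{v_k>t_k\}}$. This function differs from $u_k$ on a set whose measure tends to $0$. ∎

**Proof of Theorem 1(ii).** Passing to a subsequence, we may assume that the energies converge to a finite limit and that $\mu_k\rightharpoonup\mu$ weakly* in $\Omega$. By (i), $u\in GBD(\Omega)$. The three parts of $F(u)$ are given by mutually singular measures, so it suffices to show that $\mu$ dominates each of them. We use the blow-up method [15].

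**The jump part.** By rectifiability and the differentiation theorem, there is a finite function $\vartheta$ on $J_u$ with $\mu\ge\vartheta\,\mathcal H^{n-1}|_{J_u}$ and
$$
r^{1-n}\mu(x_0+r\overline Q)\to\vartheta(x_0)\quad\text{for }\mathcal H^{n-1}\text{-a.e. }x_0\in J_u .
$$
Here $Q$ is a unit cube with a face normal to $\nu=\nu_u(x_0)$. Fix such a point.

For $r\to0$ choose $k=k(r)$ large. Put $\varepsilon=\varepsilon_k$, $\eta=\varepsilon/r$, $\hat u=u_k(x_0+r\,\cdot)-u^-(x_0)$ and $\hat v=v_k(x_0+r\,\cdot)$. We can arrange that $\eta\to0$, that $\hat u\to[u](x_0)\mathbf 1_{\{x\cdot\nu>0\}}$ in measure, and that
$$
\int_Q\Big(\frac{\varphi(\varepsilon f(\hat v)^2)}rN(e(\hat u))^2+\frac{\omega(1-\hat v)}{4\eta}+\eta|\nabla\hat v|^2\Big)\le\vartheta(x_0)+o(1).
$$

As in [1], we truncate the phase field. Let $t_*$ be the largest solution of $\varepsilon f(t_*)^2=\sqrt r$, and put $v^*=\hat v\wedge t_*$. By (1), $\varepsilon f(v^*)^2\le C\sqrt r$. Hence
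$$
r^{-1}\varphi(\varepsilon f(\hat v)^2)\ge r^{-1}\varphi(\varepsilon f(v^*)^2)\ge(1-o(1))\,\eta f(v^*)^2 .
$$
Also by (1), $\omega(1-t_*)/\eta\le C\sqrt r$. Therefore $G_\eta(\hat u,v^*;Q)\le\vartheta(x_0)+o(1)$, and Proposition 7 gives $\vartheta(x_0)\ge g([u](x_0),\nu)$.

**The diffuse parts: a common construction.** Take $w$ and $U$ from Proposition 6. It suffices to prove the bulk and Cantor bounds on $\Omega\setminus U$, because the intersection of the sets $U$ along a sequence $\delta\to0$ is $\mathcal H^{n-1}$-null.

Let $m=\mathcal L^n+|Ew|$, and write $B_r=B_r(x_0)$ and $m_r=m(B_r)$. For $(\mathcal L^n+|E^cw|)$-almost every $x_0\in\Omega\setminus U$,
$$
\mu(B_r)/m_r\to\vartheta:=\frac{d\mu}{dm}(x_0)<\infty,\qquad m_r=o(r^{n-1}).
$$
The second property holds because the set where it fails is σ-finite for $\mathcal H^{n-1}$. Fix such a point. Constants may now depend on it.

Fix $s\in(1/2,1)$ and $M\in\mathbb N$. Choose $r_0$ so that $\mu(\partial B_r)=0$ for all $r=s^{2j}r_0$. Infinitely many of these radii satisfy
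$$
m_{s^2r}\ge s^{2n+1}m_r, \tag{13}
$$
since otherwise $m_r=o(r^n)$ along the sequence. We let $r\to0$ along such radii.

Choose $t_0<1$ so that (12) holds, and let $V_k=B_r\cap\{v_k<t_0\}$. Apply (5) to $\chi\Psi(v_k)/\Psi(t_0)$, where $\chi$ is a cutoff equal to $1$ on $B_r$. Using (11) and $v_k\to1$, and then shrinking the support of $\chi$, we get
$$
\limsup_k\kappa(V_k)\le C_s\,\mu(B_r)=o(r^{n-1}).
$$
Choose $k=k(r)$ so large that
$$
\kappa(V_k)=o(r^{n-1}),\qquad\mu_k(B_r)\le(\vartheta+o(1))m_r,\qquad|B_r\cap\{|u_k-u|>r^2\}|=o(r^n).
$$

For small $r$, Lemma 5 applies to $u_k$ and $V_k$ with $r'=sr$, and yields a function $y_r$. By (12) and the bounds $c|\xi|-C\le h(\xi)\le C|\xi|$,
$$
\int_{B_{sr}}h(e(y_r))\le\Big(\frac\vartheta s+\frac CM+o(1)\Big)m_r, \tag{14}
$$
with $C$ independent of $s$ and $M$. In particular $|E(y_r-w)|(B_{sr})\le Cm_r$.

The sets $\{y_r\ne u_k\}$ and $\{u\ne w\}$ have measure $o(r^n)$ in $B_{sr}$. So $|y_r-w|\le r^2$ outside a set of measure $o(r^n)$, and (4) gives
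$$
\int_{B_{sr}}|y_r-w|=o(r\,m_r). \tag{15}
$$

**The bulk part.** For $\mathcal L^n$-almost every $x_0$ we have $|Ew-\xi\mathcal L^n|(B_r)=o(r^n)$, where $\xi=e(w)(x_0)=e(u)(x_0)$. Thus $m_r/|B_r|\to1+|\xi|$. By the Korn–Poincaré inequality and (15), there are affine maps $\ell_r$ with $e(\ell_r)=\xi$ and $\int_{B_{sr}}|y_r-\ell_r|=o(r^{n+1})$.

Split $B_{sr}\setminus B_{s^2r}$ into $M$ annuli of equal width. On one of them, $\int|e(y_r)|\le Cr^n/M$. Let $\chi$ be a radial cutoff that falls linearly from $1$ to $0$ across this annulus. Testing the definition of $H$ with $\chi(y_r-\ell_r)$ gives
$$
H(\xi)|B_{sr}|\le\int_{B_{sr}}h(e(y_r))+C\Big(1-s+\frac1M+o(1)\Big)r^n .
$$
Use (14), and let $r\to0$, $M\to\infty$ and $s\to1$. We obtain
$$
H(\xi)\le(1+|\xi|)\vartheta=\frac{d\mu}{d\mathcal L^n}(x_0).
$$

**The Cantor part.** For $|E^cw|$-almost every $x_0$, with $\xi=\frac{dE^cw}{d|E^cw|}(x_0)$, we have
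$$
r^n=o(m_r),\qquad|Ew-\xi m|(B_r)=o(m_r),\qquad\vartheta=\frac{d\mu}{d|E^cw|}(x_0).
$$
Let $\chi\in C_c^\infty(B_{sr};[0,1])$ equal $1$ on $B_{s^2r}$, with $|\nabla\chi|\le C_s/r$. Integration by parts and (15) give
$$
\int\chi\,e(y_r)\,dx=\int\chi\,dEw+o(m_r)=\xi\int\chi\,dm+o(m_r).
$$
By (2), Jensen's inequality, (13) and (14),
$$
(\varsigma-\gamma)\,s^{2n+1}N(\xi)\le\frac\vartheta s+\frac CM .
$$
Letting $\gamma\to0$, $M\to\infty$ and $s\to1$ gives $\vartheta\ge\varsigma N(\xi)$. ∎

## 6. The upper bound

Let $F''(y)$ be the $L^1$ Γ-limsup of $F_{\varepsilon_k}$ at $(y,1)$. It is lower semicontinuous in $L^1$.

Call a bounded map $y:\mathbb R^n\to\mathbb R^n$ *simple* if it is smooth with bounded gradient outside a compact set $\Sigma$ that lies in finitely many hyperplanes. Let $\Sigma^*$ be the set of $x_0\in\Sigma$ near which $\Sigma$ coincides with a hyperplane, with normal $\nu$, and $y-z\mathbf 1_{\{(x-x_0)\cdot\nu>0\}}$ is smooth for some constant $z=[y]$.

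**Lemma 8.** *There is a constant $C$ such that, for every simple $y$,*
$$
F''(y)\le\int_\Omega H(e(y))\,dx+\int_{\Sigma^*}g([y],\nu)\,d\mathcal H^{n-1}+C\,\mathcal H^{n-1}(\Sigma\setminus\Sigma^*).
$$

*Proof.* We first prove the bound with $h$ in place of $H$. Fix $\gamma>0$.

**Near $\Sigma$.** Choose finitely many disjoint small closed $(n-1)$-cubes $R_j\subset\Sigma^*$ with $\mathcal H^{n-1}(\Sigma^*\setminus\bigcup R_j)<\gamma$. Near $R_j$ write $y=y_j+z_j\mathbf 1_{\{(x-x_j)\cdot\nu_j>0\}}$ with $y_j$ smooth.

Let $d=\operatorname{dist}(\cdot,\Sigma)$ and $v_\varepsilon=\beta(d/\varepsilon)$. In a fixed neighbourhood of $R_j$ put $u_\varepsilon=y_j+z_j\alpha((x-x_j)\cdot\nu_j/\varepsilon)$. Join these maps to $(1\wedge d/\varepsilon)\,y$ by fixed cutoffs. Then $u_\varepsilon$ is Lipschitz and equals $y$ wherever $v_\varepsilon>0$.

For each $j$ take a competitor for $(z_j,\nu_j)$, on a cube $Q_j$, that is optimal up to $\gamma$. Tile $R_j$, up to a margin of width $O(\varepsilon)$, by the midsections of translates of $\varepsilon Q_j$. In each translate, replace the rescaled $(\bar u,\bar v)$ by the rescaled competitor.

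We have $\varepsilon^{-1}\varphi(\varepsilon f^2)\le Cf^2$ and $\varepsilon^{-1}\varphi(\varepsilon f^2)\to f^2$. Moreover, $\int|e(y_j)|^2=O(\varepsilon)$ over the tiles. By dominated convergence and Minkowski's inequality, the energy in the tiles is at most
$$
\sum_j\big(g(z_j,\nu_j)+\gamma\big)\mathcal H^{n-1}(R_j)+o(1).
$$
The Minkowski content of $\Sigma$ equals $\mathcal H^{n-1}(\Sigma)$. So outside the tiles the two phase-field terms contribute at most $C\mathcal H^{n-1}(\Sigma\setminus\bigcup R_j)+o(1)$.

**Away from $\Sigma$.** Choose finitely many disjoint closed cubes $P_l\subset\Omega\setminus\Sigma$ and numbers $\tau_l>0$ such that $|\Omega\setminus\bigcup P_l|<\gamma$ and
$$
\varphi(1/\tau_l)N(e(y))^2+\varsigma^2\tau_l/4\le h(e(y))+\gamma\quad\text{on }P_l .
$$
Let $t_l=t_l(\varepsilon)\to1$ solve $\varepsilon f(t_l)^2=1/\tau_l$. Near $P_l$, replace $v_\varepsilon=1$ by $1\wedge(t_l+\operatorname{dist}(\cdot,P_l)/\varepsilon)$.

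The transition layer costs $O(1-t_l)$, and $\omega(1-t_l)/\varepsilon\to\varsigma^2\tau_l$. The elastic energy outside the cubes and tiles is at most $C\gamma\|\nabla y\|_\infty^2$. Since $(u_\varepsilon,v_\varepsilon)\to(y,1)$ in $L^1$, letting $\gamma\to0$ proves the bound with $h$.

**From $h$ to $H$.** Take the cubes $P_l$ so small that $e(y)$ oscillates by less than $\gamma$ on each. In each cube, add to $y$ fine periodic copies of a test function that is optimal up to $\gamma$ in the definition of $H$. The new maps are simple, agree with $y$ near $\Sigma$, and converge uniformly to $y$ as the period tends to $0$. Since $h$ and $H$ are Lipschitz, their bulk energies are at most $\int_\Omega H(e(y))+O(\gamma)$. Lower semicontinuity of $F''$ finishes the proof. ∎

**Proof of Theorem 1(iii).** Fix $\delta\in(0,1)$ and take $w$ and $U$ from Proposition 6. Let $P$ be the union of open cubes circumscribed about finitely many of the balls forming $U$. Take enough of them that
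$$
\int_{U\setminus P}|w|\,dx+|Ew|(U\setminus P)<\delta .
$$
We have $\mathcal H^{n-1}(\partial P)+|P\cup U|\le C\delta$. Put $Z=\overline\Omega\setminus P$, a compact set.

**The jump.** Choose $S\subset J_w\cap\Omega\setminus U$ of finite $\mathcal H^{n-1}$ measure such that the integral of $|[w]|$ over the rest of $J_w\cap\Omega\setminus U$ is less than $\delta$. Construct $\Theta$ as in (9) for $w$ and $S$. Write $E^j$ for the jump part of the strain. For small $\eta\le\delta$,
$$
|E^j(w-\Theta)|(Z)\le C\delta,\qquad\sum_i\int_{K_i}g(z_i,\nu_w)\,d\mathcal H^{n-1}\le\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}+\delta. \tag{16}
$$
The first bound uses $|Ew|(\partial\Omega)=0$ and the integrability of $[w]$. The second follows from Lemma 3 and the reverse Fatou lemma on $S$, where $u$ and $w$ have the same jumps.

**The diffuse part.** Let $\rho_l$ be standard mollifiers and set $y_l=\Theta+(w-\Theta)*\rho_l$. By (16), the approximate strain of $y_l$ has the form
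$$
e(y_l)=e(w)+c_l+b_l,\qquad c_l=E^cw*\rho_l,\qquad\limsup_l\int_Z|b_l|\le C\delta .
$$
Since $E^cw$ is singular, $c_l\to0$ almost everywhere. On $\{|c_l|\le1\}$ we use dominated convergence. On $Z\cap\{|c_l|>1\}$, whose measure tends to $0$, we use
$$
H(e(w)+c_l)\le(\varsigma+\gamma)N(c_l)+C_\gamma+C|e(w)|
$$
and Jensen's inequality. Letting $\gamma\to0$, we obtain
$$
\limsup_l\int_ZH(e(y_l))\le\int_ZH(e(w))+\varsigma\int_ZN\Big(\frac{dE^cw}{d|E^cw|}\Big)d|E^cw|+C\delta .
$$
By the choice of $P$, the right side exceeds the first two terms of $F(u)$ by at most $C\delta$. Fix a large $l$.

**Flattening.** Replace each $D_i$ by the epigraph $D_i'$ of a fine piecewise affine interpolant of its defining function. Let $\Theta'$ be the corresponding map (9), and set
$$
y=\big(\Theta'+(w-\Theta)*\rho_l\big)\mathbf 1_{\mathbb R^n\setminus P}.
$$
This map is simple, with $\Sigma=\partial P\cup\bigcup_i(\partial D_i'\cap\operatorname{spt}\phi_i\setminus P)$. As the mesh size tends to $0$, $\Theta'\to\Theta$ and $e(\Theta')\to e(\Theta)$ in $L^1$. The defining functions and their gradients converge locally uniformly.

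Let $K_i'$ be the part of $\partial D_i'$ lying over the projection of $K_i$. For a fine mesh, $K_i'\setminus\overline P$ lies in $\Sigma^*$ up to a null set, and the jump there is $z_i$. The rest of $\Sigma$ has measure at most $C\delta$. By Lemma 3, $\limsup\int_{K_i'}g(z_i,\nu)\le\int_{K_i}g(z_i,\nu_w)$.

Lemma 8, (16) and the boundedness of $g$ now give, for a fine mesh,
$$
F''(y)\le F(u)+C\delta,\qquad\|y-u\mathbf 1_{\Omega\setminus(P\cup U)}\|_{L^1(\Omega)}\le2\delta .
$$
As $\delta\to0$, these maps $y$ converge to $u$ in measure, and in $L^1$ if $u\in L^1$. A diagonal argument gives the recovery sequence. ∎

## 7. Proof of Theorem 2

As a Γ-limit, $F$ is lower semicontinuous under convergence in measure.

**A slicing bound.** Let $\xi_1,\dots,\xi_m$ be orthonormal, and let $b>0$ satisfy $N(A)^2\ge b^2\sum_i(A\xi_i\cdot\xi_i)^2$ for all symmetric $A$. We claim that
$$
g(z,\nu)\ge m^{-1/2}\sum_{i=1}^m|\nu\cdot\xi_i|\;g_0(b|z\cdot\xi_i|). \tag{17}
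$$
Repeat a competitor periodically along $\nu^\perp$. Its energy density is at least
$$
\sum_i\Big(f(v)^2|\partial_{\xi_i}(b\,u\cdot\xi_i)|^2+\frac{\omega(1-v)}{4m}+|\partial_{\xi_i}v|^2\Big).
$$
Suppose $\nu\cdot\xi_i\neq0$. Rescaling the variable by $\sqrt m$ shows that the $i$-th term has integral at least $m^{-1/2}g_0(b|z\cdot\xi_i|)$ along almost every line in direction $\xi_i$. Integrating over one period produces the factor $T^{n-1}|\nu\cdot\xi_i|$ and proves (17).

**Proof of (a).** Proposition 7 with $(u_k,v_k)=(0,1)$ gives $g(0,\nu)=0$. For $z\ne0$ put $s=N(z\odot\nu)$, and take a profile $(u,v)$ of finite energy for $g_0(s)$, extended by constants. We may assume $u'\ge0$, after replacing $u'$ by $s|u'|/\int|u'|$. Apply Theorem 1(ii), on a unit cube with a face normal to $\nu$, to
$$
\big(s^{-1}z\,u(x\cdot\nu/\varepsilon),\ v(x\cdot\nu/\varepsilon)\big).
$$
Dominated convergence gives $g(z,\nu)\le g_0(s)$.

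Lower semicontinuity of $F$, applied on a ball to the maps $z\mathbf 1_{\{x\cdot\nu>0\}}$, shows that $g$ is lower semicontinuous. With Lemma 3, $g$ is continuous.

For $t>0$, the staircases $sz\lfloor t\,x\cdot\nu/s\rfloor$ converge to $t(x\cdot\nu)z$ as $s\downarrow0$. Hence
$$
H(t\,z\odot\nu)\le t\,\liminf_{s\downarrow0}\frac{g(sz,\nu)}s .
$$
Letting $t\to\infty$ and using (2) gives the lower bound for the slope at $0$. The upper bound follows from $g_0(s)\le\varsigma s$.

For the limit at infinity, use $g\le G_c$ together with (17) for $m=1$, choosing $\xi_1$ close to $\nu$ with $z\cdot\xi_1\ne0$.

**Proof of (b).** We can take $b=1$ in (17). If $0\ne z\perp\nu$, choose $\xi_{1,2}=(\nu\pm z/|z|)/\sqrt2$. This gives $g(z,\nu)\ge g_0(|z|/\sqrt2)=g_0(N(z\odot\nu))$. If $\Lambda=0$ and $z\parallel\nu$, choose $m=1$ and $\xi_1=\nu$.

**Proof of (c).** All constants below are independent of $\Lambda$ and $s$. Write $\mathsf g=g(s\nu,\nu)$, which is positive by (17).

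*Upper bound.* Part (a) gives $\mathsf g\le\varsigma s\sqrt{1+\Lambda}$. For the logarithmic bound, take $\nu=e_2$ and put $\zeta=x_1+ix_2$. Let $u=0$ in the cylinders $\{|\zeta-j|<s\}$, $j\in\mathbb Z$. Outside them define
$$
u_1-iu_2=\tfrac s2\cot(\pi\zeta),\qquad u_3=\dots=u_n=0 .
$$
By the Cauchy–Riemann equations, $\operatorname{div}u=0$ outside the cylinders. So there
$$
H(e(u))\le CN(e(u))=C|e(u)|\le Cs|\sin\pi\zeta|^{-2}.
$$
Over one period, the last expression has integral at most $Cs\log(1/s)$. The jump on one cylinder costs at most $2\pi sG_c$. By scaling, $F(u(k\,\cdot))\le Cs\log(1/s)$ on the unit cube for all $k\in\mathbb N$. Since $u(kx)\to\frac s2\operatorname{sign}(x_2)\,e_2$ almost everywhere, lower semicontinuity gives $\mathsf g\le Cs\log(1/s)$.

*Lower bound.* Since $s\log(1/s)\le1$, we may assume that $\mathsf g$ is smaller than any given positive constant.

The integrand of $G_\eta$ dominates $|\nabla\Psi(v)|$. On $\{v\ge1/2\}$ it also dominates $cN(e(u))$, by Young's inequality. Take a competitor with normalized energy at most $2\mathsf g$, repeat it periodically along $\nu^\perp$, shrink it, and mollify. This gives smooth pairs with $u_k\to u_*:=s\nu\mathbf 1_{\{x\cdot\nu>0\}}$ and $v_k\to1$ in $L^1(B_2)$, and
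$$
\int_{B_2\cap\{v_k\ge1/2\}}N(e(u_k))+\int_{B_2}|\nabla\Psi(v_k)|\le C\mathsf g .
$$
By (5), the set $V_k=B_1\cap\{v_k<1/2\}$ satisfies $\kappa(V_k)\le C\mathsf g$ for large $k$.

Let $M=\lfloor\log(1/\mathsf g)/(2\log C_0)\rfloor\ge1$, so that $C_0^M\kappa(V_k)\le C\sqrt{\mathsf g}$. Apply Lemma 5 with $r=1$ and $r'=1/2$. Since $|\operatorname{tr}\xi|\le C(1+\Lambda)^{-1/2}N(\xi)$, the resulting functions $y_k$ satisfy
$$
\int_{B_{1/2}}|e(y_k)|\le C\mathsf g,\qquad\int_{B_{1/2}}|\operatorname{div}y_k|\le C\mathsf g\Big(\frac1{\sqrt{1+\Lambda}}+\frac1M\Big).
$$
By (4),
$$
\limsup_k\int_{B_{1/2}}|y_k-u_*|\le C\mathsf g^{1/(2n)}(\mathsf g+s).
$$

The distribution $\operatorname{div}u_*$ is $s$ times the surface measure on $\nu^\perp$. Testing it with a fixed cutoff in $B_{1/2}$ gives
$$
s\le C\mathsf g\Big(\frac1{\sqrt{1+\Lambda}}+\frac1M\Big)+C\mathsf g^{1/(2n)}(\mathsf g+s).
$$
For small $\mathsf g$ the last term can be absorbed, and we obtain
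$$
\mathsf g\ge c\,s\min\{\sqrt{1+\Lambda},\ \log(1/\mathsf g)\}.
$$
If $\mathsf g\le\sqrt s$, then $\log(1/\mathsf g)\ge\frac12\log(1/s)$ and the claim follows. Otherwise $\mathsf g>\sqrt s\ge c\,s\log(1/s)$. ∎
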